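\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Observability from Measurable Time Sets]{A Direct Proof of Observability\\ from Measurable Time Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Burq and Zhu showed that the Schrödinger propagator on a compact manifold is observable from every time set of positive measure as soon as the Laplacian satisfies a suitable resolvent bound.

    We give a short and direct proof of their theorem. High frequencies are handled by Plancherel's formula, and the remaining eigenspaces are added one at a time by slightly translating the time set.
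\end{abstract}

\maketitle

\section{Introduction}

Observation from measurable time sets was first developed for parabolic equations, notably by Phung and Wang \cite{PhungWang}.
Results for dispersive equations are recent.
Tori were treated by Burq and Zhu \cite{BurqZhuTori} and, in dimension one, by Niu, Wang and Xiang \cite{NiuWangXiang}.
Burq and Zhu \cite{BurqZhu} then obtained a criterion valid on every compact manifold.
This note gives a simpler proof of that criterion.

Let $M$ be a smooth compact Riemannian manifold and $\Delta$ its Laplace--Beltrami operator, with Dirichlet or Neumann conditions if $\partial M \ne \emptyset$.
Given measurable sets $E \subset \mathbb{R}$ and $\omega \subset M$, we call $e^{it\Delta}$ \emph{observable} from $E \times \omega$ when, for some $C>0$,
\begin{equation}
\label{eq::OBS}
    \|u\|_{L^2(M)}^2 \le C \int_E \int_\omega \bigl|e^{it\Delta}u(x)\bigr|^2 \diff x \diff t,
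    \qquad u \in L^2(M).
\end{equation}

\begin{theorem}[Burq--Zhu {\cite[Theorem~1]{BurqZhu}}]
\label{thm::main}
    Let $\omega \subset M$ have positive measure.
    Suppose that
    \begin{equation}
    \label{eq::resolvent}
        K\|u\|_{L^2(M)} \le \alpha(\lambda)\|(\lambda+\Delta)u\|_{L^2(M)} + \|u\|_{L^2(\omega)},
        \qquad \lambda \ge 1,\ u \in H^2(M),
    \end{equation}
    where $K>0$ is a constant and $\alpha$ is a positive function tending to zero at infinity.
    Then \eqref{eq::OBS} holds for every $E \subset \mathbb{R}$ of positive measure.
\end{theorem}

By duality, \eqref{eq::OBS} gives exact controllability with controls acting on $E \times \omega$.
As explained in \cite{BurqZhu}, the theorem covers open sets satisfying the geometric control condition, and all nonempty open subsets of negatively curved compact surfaces.

The proof in \cite{BurqZhu}, the only one we know of, starts from a semiclassical observation theorem of Burq and Zworski \cite{BurqZworski}.
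It sums over frequencies by Littlewood--Paley theory and commutator estimates, and passes from intervals to $E$ by the Lebesgue differentiation and Egorov theorems.
Low frequencies are removed by a uniqueness-compactness argument, which relies on a holomorphic extension in time and the Lusin--Privalov theorem.
We replace all these steps by two elementary estimates, Lemmas~\ref{lem::high} and~\ref{lem::descent}.
The only deep result we quote is Aronszajn's unique continuation theorem for eigenfunctions, which \cite{BurqZhu} uses as well.

\begin{remark}
    Both estimates have precedents.
    Applying a resolvent bound to the temporal Fourier transform of a truncated solution is the method of Burq and Zworski \cite{BurqZworski} and Miller \cite{Miller}.
    Its version for spectral windows of bounded width appears in Ramdani, Takahashi, Tenenbaum and Tucsnak \cite{RTTT}.
    Rough observation weights are approximated by regular ones in \cite{BurqZhuTori}, and unitarity is used to discard small time sets in \cite{BurqZhu}.

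    Lemma~\ref{lem::descent} combines two known devices.
    One is Haraux's way of adding a frequency to an Ingham inequality on an interval, by averaging differences of translates \cite{Haraux}.
    The other is to intersect the observation set with a small translate of itself.
    Niu, Wang and Xiang \cite{NiuWangXiang}, who credit this idea to Mikheev's theorem on lacunary series \cite{Mikheev}, use it to add low frequencies one by one on the circle; theirs is the closest earlier argument.
    Our contribution is to observe that these ideas suffice for Theorem~\ref{thm::main} in full generality.
\end{remark}

\section{Proof}

We assume the hypotheses of Theorem~\ref{thm::main}.
After shrinking $E$, we may suppose $0<|E|<\infty$.
The argument has three ingredients:
\begin{enumerate}[label=(\roman*)]
    \item Plancherel's formula, which turns \eqref{eq::resolvent} into observability at high frequencies;
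    \item unique continuation, which gives observability on each single eigenspace;
    \item the continuity of translations in $L^2(\mathbb{R})$, which lets us add an eigenspace to the range of observed frequencies.
\end{enumerate}

We use the following notation.
\begin{itemize}
    \item The norms of $L^2(M)$ and $L^2(\mathbb{R})$ are $\|\cdot\|$ and $\|\cdot\|_2$. We write $a \lesssim b$ if $a \le Cb$ with $C$ independent of $u$.
    \item The distinct eigenvalues of $-\Delta$ are $\lambda_0<\lambda_1<\cdots$. They tend to infinity and have finite multiplicity. We let $V_k$ be the space of \emph{finite} sums $u=\sum_{j \ge k}u_j$ with $u_j \in \ker(\lambda_j+\Delta)$.
    \item For $\chi \in L^2(\mathbb{R})$ and $u \in L^2(M)$, we put
    \begin{equation*}
        N_\chi(u)=\bigl\|\chi(t)\,e^{it\Delta}u(x)\bigr\|_{L^2(\mathbb{R}\times\omega)},
    \end{equation*}
    and we write $N_F$ when $\chi=\bm{1}_F$.
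\end{itemize}
The quantity $N_\chi(u)$ is a seminorm in each of $\chi$ and $u$.
Since $e^{it\Delta}$ is unitary,
\begin{equation}
\label{eq::stability}
    N_\chi(u) \le \|\chi\|_2\|u\|,
    \qquad\text{and hence}\qquad
    |N_\chi(u)-N_{\psi}(u)| \le \|\chi-\psi\|_2\|u\|.
\end{equation}
Call $V_k$ \emph{observed} if there is $c>0$ such that $c\|u\| \le N_E(u)$ for all $u \in V_k$.
As $V_0$ is dense in $L^2(M)$ and $N_E$ is continuous, our task is to show that $V_0$ is observed.

\subsection{High-Frequency Observability}

We first replace $\bm{1}_E$ by a function with bounded spectrum.

\begin{lemma}
\label{lem::high}
    The space $V_k$ is observed for some $k \ge 0$.
\end{lemma}

\begin{proof}
    Write $\widehat{\chi}(\lambda)=(2\pi)^{-1/2}\int e^{it\lambda}\chi(t)\diff t$.
    Functions with $\widehat{\chi}\in C_c^\infty(\mathbb{R})$ are dense in $L^2(\mathbb{R})$, so we can fix one so close to $\bm{1}_E$ that
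    \begin{equation*}
        c:=\tfrac{K}{2}\|\chi\|_2-\|\chi-\bm{1}_E\|_2>0.
    \end{equation*}
    Take $R>0$ such that $\widehat{\chi}$ vanishes outside $(-R,R)$.
    Then take $k$ so large that $\lambda_k-R \ge 1$ and $R\,\alpha(\lambda)\le K/2$ for all $\lambda \ge \lambda_k-R$.

    For $u \in V_k$, the Fourier transform in $t$ of $\chi(t)e^{it\Delta}u$ is
    \begin{equation*}
        v_\lambda=\sum_{j \ge k}\widehat{\chi}(\lambda-\lambda_j)\,u_j.
    \end{equation*}
    Only the terms with $|\lambda-\lambda_j|<R$ contribute.
    Thus $v_\lambda=0$ for $\lambda<\lambda_k-R$, and $\|(\lambda+\Delta)v_\lambda\| \le R\|v_\lambda\|$ by orthogonality.
    The resolvent bound \eqref{eq::resolvent} therefore gives
    \begin{equation*}
        \tfrac{K}{2}\|v_\lambda\| \le \|v_\lambda\|_{L^2(\omega)},
        \qquad \lambda \in \mathbb{R}.
    \end{equation*}
    Taking $L^2$ norms in $\lambda$, we get $\frac{K}{2}\|\chi\|_2\|u\| \le N_\chi(u)$ from Plancherel's formula.
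    By \eqref{eq::stability}, it follows that $c\|u\| \le N_E(u)$.
\end{proof}

\subsection{Observability of Eigenfunctions}

The next lemma is standard.
It rests on Aronszajn's theorem \cite{Aronszajn} in the following form: on a connected smooth Riemannian manifold, a smooth solution of $(\lambda+\Delta)f=0$ that vanishes to infinite order at an interior point is identically zero.

\begin{lemma}
\label{lem::eigen}
    For every $k$ there is $C_k>0$ such that $\|f\| \le C_k\|f\|_{L^2(\omega)}$ for all $f \in \ker(\lambda_k+\Delta)$.
\end{lemma}

\begin{proof}
    The eigenspace has finite dimension, so it suffices to show that $f=0$ whenever $f$ vanishes almost everywhere on $\omega$.
    The set $\omega$ meets each component of $M$ in positive measure, as one sees by applying \eqref{eq::resolvent} to an eigenfunction supported in that component with eigenvalue $\lambda \ge 1$.
    Each component thus contains an interior point at which $\{f=0\}$ has Lebesgue density one.
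    There $f$ vanishes to infinite order, since a first nonzero Taylor term would make $f$ nonzero in a truncated open cone with vertex at that point.
    Aronszajn's theorem gives $f=0$.
\end{proof}

\subsection{Adding the Low Frequencies}

It remains to lower the index $k$.

\begin{lemma}
\label{lem::descent}
    If $V_{k+1}$ is observed, then so is $V_k$.
\end{lemma}

\begin{proof}
    Let $c>0$ be such that $c\|w\| \le N_E(w)$ on $V_{k+1}$, and put $E_s=\{t \in E: t+s \in E\}$.
    By the continuity of translations in $L^2(\mathbb{R})$, there is $\delta>0$ such that $\|\bm{1}_E-\bm{1}_{E_s}\|_2 \le c/2$ for all $s \in [0,\delta]$.

    Write $u \in V_k$ as $u=u_k+u'$ with $u' \in V_{k+1}$, and eliminate $u_k$ by setting
    \begin{equation*}
        w_s=e^{is\lambda_k}e^{is\Delta}u-u
        =\sum_{j>k}\bigl(e^{-is(\lambda_j-\lambda_k)}-1\bigr)u_j \in V_{k+1}.
    \end{equation*}
    We have $e^{it\Delta}w_s=e^{is\lambda_k}e^{i(t+s)\Delta}u-e^{it\Delta}u$, and both $t$ and $t+s$ lie in $E$ when $t \in E_s$.
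    Hence $N_{E_s}(w_s) \le 2N_E(u)$.
    For $s \in [0,\delta]$, \eqref{eq::stability} now yields
    \begin{equation*}
        c\|w_s\| \le N_E(w_s) \le 2N_E(u)+\tfrac{c}{2}\|w_s\|,
    \end{equation*}
    that is, $\|w_s\| \le 4c^{-1}N_E(u)$.
    Squaring and averaging over $s \in [0,\delta]$, we obtain
    \begin{equation*}
        2\sum_{j>k}\biggl(1-\frac{\sin\bigl(\delta(\lambda_j-\lambda_k)\bigr)}{\delta(\lambda_j-\lambda_k)}\biggr)\|u_j\|^2
        =\frac{1}{\delta}\int_0^\delta\|w_s\|^2\diff s
        \le \frac{16}{c^2}N_E(u)^2.
    \end{equation*}
    The function $1-(\sin y)/y$ has a positive lower bound on $y \ge \delta(\lambda_{k+1}-\lambda_k)$.
    Therefore $\|u'\| \lesssim N_E(u)$.
    Finally, Lemma~\ref{lem::eigen} and \eqref{eq::stability} give
    \begin{equation*}
        \|u_k\| \lesssim |E|^{1/2}\|u_k\|_{L^2(\omega)}=N_E(u_k)
        \le N_E(u)+|E|^{1/2}\|u'\| \lesssim N_E(u).
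    \end{equation*}
    Adding the two bounds, we conclude that $\|u\| \lesssim N_E(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
    By Lemma~\ref{lem::high}, some $V_k$ is observed.
    After $k$ applications of Lemma~\ref{lem::descent}, so is $V_0$.
    This proves \eqref{eq::OBS}.
\end{proof}

\begin{remark}
    The bound \eqref{eq::resolvent} was needed only for large $\lambda$ and for finite sums of eigenfunctions, and the geometry of $M$ entered only through Lemma~\ref{lem::eigen}.
    The same proof thus applies with $-\Delta$ replaced by any nonnegative self-adjoint operator with compact resolvent, and with restriction to $\omega$ replaced by any bounded operator that is injective on each eigenspace, provided the analogue of \eqref{eq::resolvent} holds.
\end{remark}

\begin{thebibliography}{10}

\bibitem{Aronszajn}
N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

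\bibitem{BurqZhuTori}
N.~Burq and H.~Zhu, \emph{Observability of Schrödinger propagators on tori in rough settings}, arXiv:2509.23965 (2025).

\bibitem{BurqZhu}
N.~Burq and H.~Zhu, \emph{Resolvent bounds imply observability from measurable time sets for Schrödinger equations}, arXiv:2510.24517 (2025).

\bibitem{BurqZworski}
N.~Burq and M.~Zworski, \emph{Geometric control in the presence of a black box}, J. Amer. Math. Soc. \textbf{17} (2004), 443--471.

\bibitem{Haraux}
A.~Haraux, \emph{Séries lacunaires et contrôle semi-interne des vibrations d'une plaque rectangulaire}, J. Math. Pures Appl. (9) \textbf{68} (1989), 457--465.

\bibitem{Mikheev}
I.~M. Mikheev, \emph{On lacunary series}, Math. USSR-Sb. \textbf{27} (1975), 481--502.

\bibitem{Miller}
L.~Miller, \emph{Controllability cost of conservative systems: resolvent condition and transmutation}, J. Funct. Anal. \textbf{218} (2005), 425--444.

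\bibitem{NiuWangXiang}
J.~Niu, M.~Wang, and S.~Xiang, \emph{The periodic KdV with control on space-time measurable sets}, arXiv:2507.13740 (2025).

\bibitem{PhungWang}
K.~D. Phung and G.~Wang, \emph{An observability estimate for parabolic equations from a measurable set in time and its applications}, J. Eur. Math. Soc. \textbf{15} (2013), 681--703.

\bibitem{RTTT}
K.~Ramdani, T.~Takahashi, G.~Tenenbaum, and M.~Tucsnak, \emph{A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator}, J. Funct. Anal. \textbf{226} (2005), 193--229.

\end{thebibliography}

\end{document}
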